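\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bt}{\tilde{\mathbf{b}}}
\newcommand{\bb}{\bar{\mathbf{b}}}
\newcommand{\pwr}{\partial\Omega_{\mathrm{Rob}}}
\newcommand{\pwd}{\partial\Omega_{\mathrm{Dir}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
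\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title[Green function or ground state]{A short proof of the Green function--ground state dichotomy for elliptic mixed boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a linear elliptic operator in divergence form on a domain $\Omega\subseteq\R^n$, with a Robin condition on a relatively open part of $\partial\Omega$ and no condition elsewhere. Pinchover and Versano proved that if this problem has a positive solution, then it has either a positive minimal Green function or a ground state, according to whether it is subcritical or critical. We give a short proof, based on a maximum principle for compactly supported functions. It needs no Lipschitz exhaustion, no spectral theory, and no regularity theory for distributional solutions. It also allows the Robin part to be locally Lipschitz rather than $C^1$.

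\medskip
\noindent\emph{Mathematics Subject Classification.} Primary 35B09; Secondary 35J08, 35J25.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^n$, $n\ge2$, be a domain whose boundary is split into a relatively open part $\pwr$ and its complement $\pwd$. We consider the operators
\begin{align*}
Pu&:=-\operatorname{div}(A\nabla u+u\bt)+\bb\cdot\nabla u+cu &&\text{in }\Omega,\\
Bu&:=\beta\,(A\nabla u+u\bt)\cdot\vec n+\gamma u &&\text{on }\pwr,
\end{align*}
with real measurable coefficients, where $\vec n$ is the outer unit normal.

Our purpose is to give a simple proof of the basic dichotomy for $(P,B)$. If the problem $Pu=0$, $Bu=0$ has a positive weak solution, then either $(P,B)$ is subcritical and has a positive minimal Green function, or it is critical and has a ground state. The adjoint operator falls in the same case. The full statement is Theorem~\ref{main}.

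For $\pwr=\emptyset$ this is classical; see \cite{Ag,M,P}. Pinchover and Saadon \cite{PS} treated classical solutions of the mixed problem. For weak solutions and $\pwr\in C^1$, the theorem is due to Pinchover and Versano \cite[\S4.3 and \S5.2]{PV}, who applied it to Hardy inequalities in \cite{PV2}. Theirs is the only proof we know in this generality. It starts from a geometric construction of an exhaustion by Lipschitz domains that meet $\pwr$ transversally. Solvability in these domains is obtained from a ground state transform, a Kato inequality and the Krein--Rutman theorem. A Green function is built in each domain as a distributional solution, and its regularity up to $\pwr$ is then proved. The link between criticality and ground states uses Serrin's results on isolated singularities.

We keep the classical plan of approximating from inside, but three observations let us omit all of these steps.
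\begin{enumerate}
\item A compactly supported function obeys a maximum principle whatever the shape of its support (Lemma~\ref{mp}). We can therefore solve the equation among the $H^1$-functions that vanish outside an arbitrary compact set.
\item If $G_k$ are the resulting solution operators, the limits of $\int (G_kf)g$ are either all finite or all infinite. This decides the dichotomy for the operator and its adjoint together, before any kernel is introduced.
\item The kernel is needed only once, on the whole domain. It arises as a limit of weak solutions, so it is automatically a weak solution away from its pole.
\end{enumerate}
Besides basic facts on Sobolev spaces and the Fredholm alternative, we quote only the interior De Giorgi--Nash--Moser estimates. No result of \cite{PV} is used. The proof covers a locally Lipschitz $\pwr$ and poles on $\pwr$. We do not revisit the results of \cite{PV} on principal eigenvalues or on symmetric operators.

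Several devices are borrowed. Trading the Robin term for lower-order terms is in the spirit of Daners \cite{D2}, and spaces of functions vanishing a.e.\ outside a closed set are familiar from domain perturbation \cite{D1}. Lemma~\ref{mp} is a variant of the truncation argument in \cite[Theorem~8.1]{GT}. Normalized limits and the sliding argument of Lemma~\ref{unique} are standard in criticality theory \cite{Ag,P,PV}. The averaged poles and the duality estimate in Section~\ref{s:green} come from Gr\"uter and Widman \cite{GW} and Stampacchia \cite{St}, and both appear in \cite{PV}.

Section~\ref{s:prelim} fixes the setting. Section~\ref{s:local} contains the local estimates and the maximum principle. In Section~\ref{s:crit} we prove the dichotomy for the solution operators, and in Section~\ref{s:green} we construct the kernel and deduce the theorem.

\section{Preliminaries and notation}\label{s:prelim}

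Put $X:=\Omega\cup\pwr=\overline\Omega\setminus\pwd$. We use the following conventions.
\begin{itemize}
\item Open sets, interiors and boundaries of subsets of $X$ are taken relative to $X$. We write $U\Subset U'$ if $U$ has compact closure in $U'$.
\item Integrals and Sobolev norms over $U\subset X$ are taken over $U\cap\Omega$. Infima and suprema of functions are essential ones.
\item $H^1_c(U)$ consists of the functions in $H^1(\Omega)$ with compact support in $U$. Such functions need not vanish on $U\cap\pwr$.
\item $\F$ is the set of bounded measurable $f\gneqq0$ with compact support in $X$, and $\ip fg:=\int_\Omega fg\dx$.
\end{itemize}
The following hypotheses are in force throughout.

\begin{assumptions}\label{ass}\
\begin{itemize}
\item Near each point of $\pwr$, in suitable Cartesian coordinates, $\Omega$ is the region above the graph of a Lipschitz function.
\item $X$ is not compact; that is, $\Omega$ is unbounded or $\pwd\ne\emptyset$.
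\item $A$ is symmetric, and is bounded and uniformly elliptic on compact subsets of $X$.
\item $\bt,\bb\in L^p_\loc(X;\R^n)$ and $c\in L^{p/2}_\loc(X)$, where $n<p<\infty$.
\item $\beta>0$ and $\gamma/\beta\in L^\infty_\loc(\pwr)$.
\end{itemize}
\end{assumptions}

These are the standing assumptions of \cite{PV}, except that the first two are weaker. We abbreviate $L:=(P,B)$ and set
\[
\B(u,\phi):=\int_\Omega\big[(A\nabla u+u\bt)\cdot\nabla\phi+(\bb\cdot\nabla u+cu)\phi\big]\dx+\int_{\pwr}\frac\gamma\beta\,u\phi\ds .
\]
The adjoint $L^*=(P^*,B^*)$ is obtained by exchanging $\bt$ and $\bb$. Its form is $(u,\phi)\mapsto\B(\phi,u)$, and it also satisfies Assumptions~\ref{ass}. By a \emph{datum} we mean a functional
\[
F(\phi)=\int_\Omega(g_0\phi+\mathbf g\cdot\nabla\phi)\dx,\qquad |F|_p:=\|g_0\|_{L^p(\Omega)}+\|\mathbf g\|_{L^p(\Omega)}<\infty .
\]
A function $f$ is identified with the functional $\ip f\cdot$.

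\begin{definition}
Let $U\subset X$ be open and $u\in H^1_\loc(U)$. We write $Lu=F$ (resp., $Lu\ge F$) in $U$ if $\B(u,\phi)=F(\phi)$ (resp., $\ge F(\phi)$) for all nonnegative $\phi\in C_0^\infty(U)$. When $F=0$, we call $u$ a \emph{solution} (resp., \emph{supersolution}) in $U$. If $U$ is not mentioned, then $U=X$.
\end{definition}

By the usual translation and mollification in boundary charts, one may equally test with all nonnegative $\phi\in H^1_c(U)$.

\begin{definition}
We write $L\ge0$ if $L$ has a positive solution. Such an operator is \emph{subcritical} if $(P-W,B)\ge0$ for some $0\lneqq W\in L^r_\loc(X)$ with $r>n/2$, and \emph{critical} otherwise.
\end{definition}

\section{Local theory}\label{s:local}

\subsection{The bilinear form}
We first remove the boundary integral.

\begin{lemma}\label{absorb}
There are $\mathbf e\in L^\infty_\loc(X;\R^n)$ and $e_0\in L^\infty_\loc(X)$ such that
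\[
\int_{\pwr}\frac\gamma\beta\,\psi\ds=\int_\Omega(\mathbf e\cdot\nabla\psi+e_0\psi)\dx
\]
for all $\psi\in W^{1,1}(\Omega)$ with compact support in $X$.
\end{lemma}

\begin{proof}
Let $Q$ be a small coordinate cylinder about a point of $\pwr$, in which $\Omega$ is given by $x_n>\omega(x')$. The function $\kappa(x'):=(\gamma/\beta)(x',\omega(x'))\sqrt{1+|\nabla\omega(x')|^2}$ is bounded. For $\eta\in C_0^\infty(Q)$, integration in $x_n$ gives
\[
\int_{\pwr}\frac\gamma\beta\,\eta\psi\ds=-\int_{\Omega\cap Q}\kappa(x')\,D_n(\eta\psi)\dx .
\]
Now sum over a partition of unity along $\pwr$ that is locally finite in $X$.
\end{proof}

Taking $\psi=u\phi$, we see that $\B$ is unchanged if we replace $(\bt,\bb,c,\gamma)$ by $(\bt+\mathbf e,\bb+\mathbf e,c+e_0,0)$. \emph{We therefore assume from now on that $\gamma=0$.} The gradient of a Sobolev function vanishes a.e.\ on each level set, so
\begin{equation}\label{locality}
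\B(u,\phi)=\B(\tilde u,\phi)\qquad\text{if }u=\tilde u\text{ a.e.\ on }\{\phi\ne0\}.
\end{equation}

Define
\begin{align*}
K_k&:=\{x\in\overline\Omega:\ |x|\le k,\ \operatorname{dist}(x,\pwd)\ge1/k\},\\
V_k&:=\{u\in H^1(\Omega):\ u=0\text{ a.e.\ in }\Omega\setminus K_k\}.
\end{align*}
The sets $K_k$ are compact and increasing, and their interiors cover $X$. Nothing else about them will be used. Each $V_k$ is a closed subspace of $H^1(\Omega)$. Let $q:=2p/(p-2)$.

\begin{lemma}\label{garding}
The embedding $V_k\subset L^q(\Omega)$ is compact. The map $u\mapsto\B(u,\cdot)$ is a Fredholm operator of index zero from $V_k$ to $V_k^*$, and there are $\theta,C>0$ such that
\begin{equation}\label{eq:garding}
\B(u,u)\ge\theta\|u\|_{H^1}^2-C\|u\|_{L^q}^2\qquad\forall u\in V_k .
\end{equation}
\end{lemma}

\begin{proof}
Since $p>n$, the exponent $q$ is below the critical Sobolev exponent. Compactness follows from the Rellich--Kondrachov theorem in finitely many balls and boundary cylinders covering $K_k$. The form $\int_\Omega(A\nabla u\cdot\nabla\phi+u\phi)\dx$ is bounded and coercive on $V_k$. By H\"older's inequality, each term in its difference from $\B$ is bounded by $C\|u\|_{L^q}\|\phi\|_{H^1}$ or by $C\|u\|_{H^1}\|\phi\|_{L^q}$. These terms therefore define compact operators, and Young's inequality gives \eqref{eq:garding}.
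\end{proof}

\subsection{Regularity and Harnack convergence}

\begin{lemma}\label{dgnm}
Let $U\Subset X$ be open and let $K\subset U$ be compact. There are $C>0$ and $\alpha\in(0,1)$, depending only on $L$, $U$ and $K$, with the following properties.
\begin{enumerate}
\item[(a)] If $Lu=F$ in $U$ for a datum $F$, then $u$ is continuous in $U$ and
\[
\|u\|_{C^\alpha(K)}+\|\nabla u\|_{L^2(K)}\le C\big(\|u\|_{L^1(U)}+|F|_p\big).
\]
\item[(b)] If $U$ is connected and $u\ge0$ is a supersolution in $U$, then $\|u\|_{L^1(K)}\le C\inf_Ku$.
\end{enumerate}
\end{lemma}

\begin{proof}
For concentric balls $K\subset U\Subset\Omega$, these are the classical local boundedness, H\"older and Caccioppoli estimates, and the weak Harnack inequality. See \cite{Se,T,MZ}, or \cite[Theorems~8.17, 8.18 and 8.24]{GT} for bounded coefficients. The norm $\|u\|_{L^1}$ in (a) may replace the customary $\|u\|_{L^2}$ by the usual interpolation argument.

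The estimates near $\pwr$ are also known \cite[Chapter~5]{L}, and reduce to the interior ones as follows. The bi-Lipschitz map $x\mapsto(x',x_n-\omega(x'))$ flattens the boundary and preserves the hypotheses on the coefficients. Let $R(x',x_n):=(x',-x_n)$. Extend $u$, $c$ and $g_0$ evenly, extend $A$ by $RA(Rx)R$, and extend each of $\bt,\bb,\mathbf g$ by the rule $R\mathbf b(Rx)$. Testing the extended equation with $\phi$ amounts to testing the original one with $\phi+\phi\circ R$. Hence the extended $u$ is a solution (resp., supersolution) in a full ball.

A finite covering now gives (a). For (b), use a connected finite covering: if two of its members $D,D'$ overlap, then $\inf_{D'}u\le|D\cap D'|^{-1}\|u\|_{L^1(D)}\le C\inf_Du$.
\end{proof}

Part (b) contains the \emph{strong maximum principle}: a nonnegative supersolution in a connected open set either vanishes identically or is bounded away from zero on each compact subset.

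\begin{lemma}[Harnack convergence]\label{hcp}
Let $U\subset X$ be open and connected, and let $0\le f_j\to f$ in $L^\infty_\loc(U)$. Let $u_j\ge0$, and suppose that in each open $U'\Subset U$ we have $Lu_j=f_j$ for all large $j$. Assume that $\ip{u_j}g$ has a limit in $(0,\infty)$ for some $g\in\F$ supported in $U$. Then a subsequence of $\{u_j\}$ converges locally uniformly in $U$ to a positive continuous solution of $Lu=f$ in $U$.
\end{lemma}

\begin{proof}
If $K\subset U$ is compact and contains $\supp g$, then $\inf_Ku_j\le\ip{u_j}g/\|g\|_{L^1}$. Thus Lemma~\ref{dgnm}(b) bounds $u_j$ in $L^1$ on each compact subset of $U$, for large $j$. Lemma~\ref{dgnm}(a) then bounds $u_j$ in a H\"older norm and in $H^1$ on these sets. A diagonal subsequence converges locally uniformly and weakly in $H^1_\loc(U)$, so its limit satisfies $Lu=f$. Since $\ip ug>0$, the strong maximum principle gives $u>0$.
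\end{proof}

\subsection{Maximum principle and solvability}
\emph{From here to the end of the paper, we assume that $L$ has a positive supersolution $h$.}

\begin{lemma}[Maximum principle]\label{mp}
Let $U\subset X$ be open, and let $u\in H^1_\loc(U)$ be such that $u^+$ has compact support in $U$. Suppose that $\B(u,\phi)\le0$ for all $\phi\in H^1_c(U)$ with $0\le\phi\le u^+$. Then $u\le0$ in $U$.
\end{lemma}

\begin{proof}
Suppose that $T:=\sup_U(u/h)\in(0,\infty]$, and choose $k$ with $\supp u^+\subset K_k$. For $0<t<T$ let $w_t:=(u-th)^+$, extended by zero outside $U$. Then $0\ne w_t\in V_k$ and $0\le w_t\le u^+$. By \eqref{locality},
\[
\B(w_t,w_t)=\B(u,w_t)-t\,\B(h,w_t)\le0 .
\]
Hence, by \eqref{eq:garding}, the functions $z_t:=w_t/\|w_t\|_{L^q}$ are bounded in $V_k$. Along a sequence $t\uparrow T$, they converge weakly in $V_k$, in $L^q$, and a.e.\ to some $z\in V_k$ with $\|z\|_{L^q}=1$.

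Let $E:=\{x\in U:u(x)=Th(x)\}$, which is empty if $T=\infty$. At almost every point outside $E$, $z_t$ vanishes once $t$ is close to $T$. On $E$, the ratio $z_t/h$ equals the constant $(T-t)/\|w_t\|_{L^q}$. Therefore $z/h$ is a constant multiple of $\chi_E$. But $z/h\in W^{1,1}_\loc(\Omega)$, because $h$ is locally bounded away from zero. A Sobolev function with at most two values has zero gradient, so $z/h$ is constant in $\Omega$. It vanishes on $\Omega\setminus K_k$, which is open and nonempty since $X$ is not compact. Thus $z=0$, a contradiction.
\end{proof}

\begin{lemma}\label{solve}
There are bounded linear operators $G_k,G_k^*:V_k^*\to V_k$ determined by
\[
\B(G_kF,\phi)=F(\phi)=\B(\phi,G_k^*F)\qquad\forall\phi\in V_k .
\]
For $f,g\in\F$ they have the following properties.
\begin{enumerate}
\item[(a)] $0\le G_kf\le G_{k+1}f$. Also, $G_kf\le v$ whenever $v\ge0$ and $Lv\ge f$.
\item[(b)] $\ip{G_kf}g=\ip f{G_k^*g}$, and this number is positive for large $k$.
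\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{mp}, if $u\in H^1_\loc(X)$, $u^+\in V_k$, and $\B(u,\phi)\le0$ for all $0\le\phi\in V_k$, then $u\le0$. Applied to $\pm u$, this shows that the Fredholm operator of Lemma~\ref{garding} is injective. Hence it is invertible, and so is its adjoint. Applied in turn to $-G_kf$, $G_kf-G_{k+1}f$ and $G_kf-v$, it gives (a).

Both sides of the identity in (b) equal $\B(G_kf,G_k^*g)$. Take a connected open $U\Subset X$ containing the supports of $f$ and $g$. Once $U\subset K_k$, we have $LG_kf=f$ in $U$, so $G_kf>0$ there by the strong maximum principle.
\end{proof}

\section{Criticality theory}\label{s:crit}

\subsection{The adjoint operator}

\begin{lemma}\label{adjoint}
$L^*\ge0$.
\end{lemma}

\begin{proof}
Fix $g\in\F$, and choose $f_j\in\F$ supported in $X\setminus K_j$. By Lemma~\ref{solve}, $G_k^*f_j\ge0$ for all $k$, and $\ip{G^*_{k_j}f_j}g>0$ for some $k_j\ge j$. Rescale $f_j$ so that this number is $1$. Lemma~\ref{hcp}, applied to $L^*$ and $u_j=G^*_{k_j}f_j$, gives a positive solution of $L^*u=0$.
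\end{proof}

Consequently, everything we prove for $L$ also holds for $L^*$.

\subsection{Minimal growth}

\begin{definition}\label{def:mg}
Let $S\subset X$ be compact and nonempty. A positive solution $u$ in $X\setminus S$ has \emph{minimal growth outside $S$} if, for every compact $K\subset X$ with $S\subset\inte K$ and every positive supersolution $v$ in $X\setminus K$,
\[
\essliminf_{X\setminus K\ni x\to\xi}v(x)\ge u(\xi)\quad\forall\xi\in\partial K
\qquad\Longrightarrow\qquad u\le v\ \text{ in }X\setminus K .
\]
A \emph{ground state} is a positive solution in $X$ that has minimal growth outside some such $S$.
\end{definition}

\begin{lemma}\label{mg}
Let $f_k\in\F$, and suppose that each neighborhood of $S$ contains $\supp f_k$ for large $k$. If a subsequence of $u_k:=G_kf_k$ converges locally uniformly in $X\setminus S$ to a positive solution $u$, then $u$ has minimal growth outside $S$.
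\end{lemma}

\begin{proof}
Let $K$ and $v$ satisfy the hypothesis in Definition~\ref{def:mg}, and let $\lambda>1$. By compactness, $\partial K$ has a neighborhood $N\Subset X\setminus S$ such that $u\le\lambda v$ in $N\setminus K$. For large $k$ in the subsequence, $u_k\le\lambda u$ in $N$ and $\supp f_k\subset K$. Then $(u_k-\lambda^2v)^+$, regarded as a function on $X\setminus K$, is supported in the compact set $K_k\setminus(K\cup N)$. If $\phi\in H^1_c(X\setminus K)$ and $0\le\phi\le(u_k-\lambda^2v)^+$, then $\phi\in V_k$, and so
\[
\B(u_k-\lambda^2v,\phi)=\ip{f_k}\phi-\lambda^2\B(v,\phi)\le0 .
\]
Lemma~\ref{mp} gives $u_k\le\lambda^2v$ in $X\setminus K$. Let $k\to\infty$ and then $\lambda\downarrow1$.
\end{proof}

\begin{lemma}\label{unique}
If $\varphi$ is a ground state, then every positive supersolution $v$ is a constant multiple of $\varphi$.
\end{lemma}

\begin{proof}
Take $K$ as in Definition~\ref{def:mg}, and let $K'$ be a compact neighborhood of $K$. Then $m:=\inf_{K'}(v/\varphi)\in(0,\infty)$. We have $\varphi\le v/m$ on $K'$, and hence on $X$ by minimal growth. So $v-m\varphi$ is a nonnegative supersolution whose infimum over $K'$ is zero. By the strong maximum principle it vanishes identically.
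\end{proof}

\subsection{Criticality versus subcriticality}

\begin{proposition}\label{dich}
Exactly one of the following cases occurs, and it is the same one for $L$ and $L^*$.
\begin{enumerate}
\item[(I)] For every $f\in\F$, the sequence $G_kf$ converges locally uniformly in $X$ to a positive continuous solution $\G f$ of $Lu=f$. The operator $L$ is subcritical and has no ground state.
\item[(II)] The operator $L$ is critical and has a ground state.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{solve}, for $f,g\in\F$ we may define
\[
I(f,g):=\lim_{k\to\infty}\ip{G_kf}g=\lim_{k\to\infty}\ip f{G_k^*g}\in(0,\infty].
\]
Suppose that $I(f,g)<\infty$ for one pair. By Lemma~\ref{hcp} and monotonicity, $G_kf$ converges locally uniformly to a positive continuous solution $\G f$ of $Lu=f$. Hence $I(f,g')<\infty$ for every $g'\in\F$. The same argument for $G_k^*g'$ gives $I(f',g')<\infty$ for all $f',g'\in\F$. So $I$ is either always finite or always infinite, and this alternative is the same for $L$ and $L^*$. Fix $f\in\F$.

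\emph{Case I: $I$ is finite.} The function $W:=f/\G f$ belongs to $\F$, and $(P-W,B)\G f=0$. Thus $L$ is subcritical. Since $\G f$ is a positive supersolution but not a solution, Lemma~\ref{unique} rules out a ground state.

\emph{Case II: $I$ is infinite.} For large $k$ put $f_k:=f/\ip{G_kf}f$. Then $f_k\to0$ uniformly and $\ip{G_kf_k}f=1$. By Lemma~\ref{hcp}, a subsequence of $G_kf_k$ converges locally uniformly to a positive solution $\varphi$. By Lemma~\ref{mg} with $S=\supp f$, it is a ground state. If $W\gneqq0$, a positive solution of $(P-W,B)v=0$ would be a positive supersolution of $L$ that is not a solution, contrary to Lemma~\ref{unique}. Thus $L$ is critical.
\end{proof}

\section{Positive minimal Green function}\label{s:green}

\begin{definition}
A measurable function $G:X\times X\to(0,\infty]$ is a \emph{positive Green function} of $L$ if, for every $f\in\F$, the function $u_f:=\int_\Omega G(\cdot,y)f(y)\dy$ solves $Lu=f$. It is \emph{minimal} if $u_f\le v$ whenever $v\ge0$ and $Lv\ge f$.
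\end{definition}

A minimal Green function lies below every other positive Green function a.e., and is therefore unique up to null sets. We write $p':=p/(p-1)$.

\begin{proposition}\label{kernel}
In case \textup{(I)}, $L$ and $L^*$ have positive minimal Green functions $G$ and $G^*$. They are continuous off the diagonal of $X\times X$, where $G(x,y)=G^*(y,x)$. For every $y\in X$ the following hold.
\begin{enumerate}
\item[(a)] $G(\cdot,y)$ is a positive solution in $X\setminus\{y\}$ of minimal growth outside $\{y\}$.
\item[(b)] $G(\cdot,y)\in W^{1,p'}_\loc(X)$, and $\B(G(\cdot,y),\phi)=\phi(y)$ for all $\phi\in C_0^\infty(X)$.
\item[(c)] $LG(\cdot,y)=\delta_y$ also in the sense of duality: $F(G(\cdot,y))=\phi(y)$ whenever $F$ is a compactly supported datum and $\phi\in H^1_c(X)$ solves $L^*\phi=F$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: away from the pole.} For large $k$, let $f_k^y\in\F$ be the indicator function of $\Omega\cap B_{1/k}(y)$, normalized to have integral $1$. Put $u_k:=G_kf_k^y$. For $g\in\F$, the functions $G_k^*g$ converge locally uniformly to a positive continuous function $\G^*g$. Hence
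\begin{equation}\label{pair}
\ip{u_k}g=\ip{f_k^y}{G_k^*g}\longrightarrow(\G^*g)(y)\in(0,\infty).
\end{equation}
The set $X\setminus\{y\}$ is connected, since $n\ge2$. By Lemma~\ref{hcp}, every subsequence of $\{u_k\}$ has a further subsequence converging locally uniformly in this set to a positive solution. The limit is determined by \eqref{pair}, so the whole sequence converges. Call its limit $G(\cdot,y)$, and set $G(y,y):=\infty$. Lemma~\ref{mg} gives (a).

\emph{Step 2: near the pole.} Fix $m$ with $y\in U:=\inte K_m$, and for $k\ge m$ write $u_k=G_mf_k^y+r_k$. Then $Lr_k=0$ in $U$ and $0\le r_k\le u_k$. By \eqref{pair} with $g=\chi_{K_m}$, the functions $r_k$ are bounded in $L^1(U)$. By Lemma~\ref{dgnm}(a), they are bounded in $H^1_\loc(U)$.

For the other summand, let $F$ be any datum and put $\zeta:=G_m^*F$. Then $\|\zeta\|_{H^1}\le C|F|_p$ and $L^*\zeta=F$ in $U$. By Lemma~\ref{dgnm}(a), $|\zeta|\le C|F|_p$ in a fixed neighborhood of $y$. So, for large $k$,
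\[
|F(G_mf_k^y)|=|\B(G_mf_k^y,\zeta)|=|\ip{f_k^y}\zeta|\le C|F|_p ,
\]
with $C$ independent of $k$ and $F$. By duality, $G_mf_k^y$ is bounded in $W^{1,p'}(\Omega)$.

Since $p'<2$ and $m$ is arbitrarily large, $u_k\to G(\cdot,y)$ weakly in $W^{1,p'}_\loc(X)$. In particular, \eqref{pair} becomes
\begin{equation}\label{rep}
\int_\Omega G(x,y)g(x)\dx=(\G^*g)(y)\qquad\forall g\in\F .
\end{equation}
For $\phi$ as in (b) or (c) and large $k$, we have $\B(u_k,\phi)=\ip{f_k^y}\phi$, which tends to $\phi(y)$ because $\phi$ is continuous. In (c) the left side equals $F(u_k)$, which tends to $F(G(\cdot,y))$. In (b) the functional $\B(\cdot,\phi)$ is continuous on $W^{1,p'}_\loc(X)$; for the term containing $c$, use the embedding $W^{1,p'}_\loc\subset L^{(p/2)'}_\loc$, valid since $p>n$. This proves (b) and (c).

\emph{Step 3: the two variables.} If $y_j\to y$, then $\ip{G(\cdot,y_j)}g\to\ip{G(\cdot,y)}g$ for all $g\in\F$, by \eqref{rep}. As in Step 1, it follows that $G(\cdot,y_j)\to G(\cdot,y)$ locally uniformly in $X\setminus\{y\}$. Thus $G$ is continuous off the diagonal.

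Construct $G^*$ from $L^*$ in the same way. For $x\ne y$, locally uniform convergence gives
\[
G(x,y)=\lim_{k\to\infty}\ip{G_kf_k^y}{f_k^x}=\lim_{k\to\infty}\ip{f_k^y}{G_k^*f_k^x}=G^*(y,x).
\]
Hence \eqref{rep} for $L^*$ reads $\int_\Omega G(x,y)f(y)\dy=(\G f)(x)$. So $G$ is a positive Green function, and it is minimal by Lemma~\ref{solve}(a). The same holds for $G^*$.
\end{proof}

We can now state the result in full.

\begin{theorem}\label{main}
Let Assumptions~\ref{ass} hold, and let $(P,B)\ge0$. Then $(P^*,B^*)\ge0$, and exactly one of the following alternatives holds.
\begin{enumerate}
\item[(I)] $(P,B)$ is subcritical. It admits a positive minimal Green function, with the properties listed in Proposition~\ref{kernel}, and it has no ground state.
\item[(II)] $(P,B)$ is critical. It admits a ground state, which up to a constant factor is its only positive supersolution, and it has no positive Green function.
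\end{enumerate}
The same alternative holds for $(P^*,B^*)$. In case \textup{(I)} the two Green functions satisfy $G_{P,B}(x,y)=G_{P^*,B^*}(y,x)$ for $x\ne y$.
\end{theorem}

\begin{proof}
Take $h$ to be a positive solution, and combine Lemmas~\ref{adjoint} and \ref{unique} with Propositions~\ref{dich} and \ref{kernel}. In case (II), a positive Green function would give a positive supersolution $u_f$ that is not a solution, which Lemma~\ref{unique} excludes.
\end{proof}

\begin{remark}
In \cite[\S4.2]{PV}, minimal growth is tested only on the sets $K=\overline{\Omega_l}$, where $\{\Omega_l\}$ is a Lipschitz exhaustion, and only against supersolutions that are continuous up to the Dirichlet part of $\partial\Omega_l$. That part contains $\partial K$. Our set $S$ can be taken inside $\Omega$: it is the pole in case (I), and the support of an arbitrary $f\in\F$ in case (II). Hence our Green function and ground state have minimal growth in the sense of \cite{PV}. Conversely, in case (I) there is no ground state in that sense either, since the proof of Lemma~\ref{unique} applies with $K=\overline{\Omega_l}$ and the continuous supersolution $v=\G f$. Thus Theorem~\ref{main} contains the dichotomy exactly as formulated in \cite{PV}.
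\end{remark}

\end{document}
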